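\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\A{{\mathbf A}}
\def\Sym{{\mathbf S}}
\def\RR{{\mathfrak R}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Fix{\mathrm{Fix}}
\def\GL{\mathrm{GL}}
\def\AGL{\mathrm{AGL}}
\def\PGL{\mathrm{PGL}}
\def\PGaL{\mathrm{P\Gamma L}}
\def\PSL{\mathrm{PSL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\Sz{\mathrm{Sz}}
\def\LL{\mathrm{L}}
\def\U{\mathrm{U}}
\def\M{\mathrm{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians with complex multiplication]
{Hyperelliptic jacobians with complex multiplication in positive
characteristic: rigidity and Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

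\begin{document}

\begin{abstract}
Let $C:y^2=f(x)$ be a hyperelliptic curve in odd characteristic.
We prove that, unless the jacobian $J(C)$ is supersingular, $C$
descends to every algebraically closed field to which the isogeny
class of $J(C)$ descends. In particular, if $J(C)$ has complex
multiplication then either it is supersingular or $C$ comes from a
finite field. We then find all doubly transitive groups of degree
$n\ge 9$ that occur as $\Gal(f)$ for a jacobian with complex
multiplication. They are the affine groups of odd degree and the
groups between $\PSL_2(\F_q)$ and $\PGaL_2(\F_q)$ with $q=n-1$ odd.
Each of them occurs for a supersingular jacobian.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $p>2$ with algebraic closure
$K_a$, and let $f(x)\in K[x]$ be a separable polynomial of degree
$n\ge5$. Consider the hyperelliptic curve
$$C_f:y^2=f(x)$$
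of genus $g=\lfloor (n-1)/2\rfloor$ and its jacobian $J(C_f)$. We
say that $J(C_f)$ has {\sl complex multiplication} if the algebra
$\End(J(C_f))\otimes\Q$ of its $K_a$-endomorphisms contains a
commutative semisimple subalgebra of dimension $2g$. Supersingular
jacobians have this property.

Zarhin \cite{Z0} discovered that a large Galois group $\Gal(f)$
forces $\End(J(C_f))=\Z$. In positive characteristic his method
leaves open the possibility that $J(C_f)$ is supersingular. He
excluded it for the symmetric and alternating groups of degree at
least $7$ \cite{Z1,Z3}, and for the series $\LL_2(2^m)$ ($m\ge3$),
$\Sz(2^{2m+1})$, $\U_3(2^m)$ ($m\ge2$) and $\LL_d(q)$ ($d\ge3$, $q$
odd); see \cite{Z2} and the references there. These proofs rest on
the representation theory of the individual groups. For instance,
the main argument of \cite{Z2} uses that the points of order $2$
form a Steinberg module.

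In this paper we settle the question of supersingularity, and more
generally of complex multiplication, for {\sl all} doubly
transitive groups of degree at least $9$. We give a condition on
the group that is both necessary and sufficient for such a jacobian
to exist. No irreducibility of the Galois module of points of order
$2$ is required. The main group-theoretic point is that an
involution which fixes a branch point cannot be lifted to a
symplectic involution of the $2$-adic Tate module.

The reduction to the supersingular case is geometric and holds for
every $f$. By a theorem of Grothendieck \cite{Oort}, an abelian
variety with complex multiplication in characteristic $p$ is {\sl
isogenous} to one that is defined over a finite field. It need not
itself be defined over a finite field, since inseparable isogenies
move in continuous families; so Torelli's theorem says nothing
about the curve. We prove that hyperelliptic jacobians do not move
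in this way unless they are supersingular.

\begin{rem}
The rigidity of hyperelliptic curves on complex abelian varieties
is due to Pirola \cite{Pirola}, and the problem in positive
characteristic was taken up by Oort and de Jong \cite{OdJ}. Our
proof starts from Shioda's observation that the second cohomology
of a uniruled surface is algebraic (\cite{Shioda}; see also
\cite[\S8]{IIL}) and combines it with the anticommutativity of the
cup product. The finite group $\Gamma$ of Lemma \ref{blocks} and
its elementary abelian normal subgroup come from \cite{Z2,Z3}. The
decomposition used in Example \ref{affine} is in the spirit of van
der Geer and van der Vlugt \cite{GV}.
\end{rem}

\section{Main results}\label{mainr}

All fields of definition in this paper have odd prime
characteristic. We write $\RR\subset K_a$ for the set of roots of
$f$ and view $\Gal(f)$ as a group of permutations of $\RR$. We put
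$\LL_d(q)=\PSL_d(\F_q)$ and $\U_3(q)=\mathrm{PSU}_3(\F_q)$.

\begin{thm}\label{main}
Let $G$ be a doubly transitive permutation group of degree
$n\ge9$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] There exist a field $K$ of odd characteristic and a
separable polynomial $f\in K[x]$ of degree $n$ such that
$\Gal(f)\cong G$ as a permutation group and $J(C_f)$ has complex
multiplication.
\item[(ii)] The same holds with $J(C_f)$ supersingular.
\item[(iii)] Either $n=r^d$ for an odd prime $r$ and
$G\subset\AGL_d(\F_r)$, or $n=q+1$ for an odd prime power $q$ and
$\LL_2(q)\subset G\subset\PGaL_2(\F_q)$. In both cases the action
is the natural one.
\end{enumerate}
\end{thm}

Thus, for example, $J(C_f)$ has no complex multiplication if
$\Gal(f)$ is any of the unitary groups $\U_3(q)$ ($q\ge 3$), the
Ree groups, the groups $\Sp_{2d}(\F_2)$ ($d\ge3$) or the affine
groups of degree $2^d\ge16$, in a doubly transitive action.

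\begin{thm}\label{descent}
Let $k\subset K_a$ be an algebraically closed subfield. Suppose
that $J(C_f)$ is not supersingular and is isogenous over $K_a$ to
an abelian variety defined over $k$. Then $C_f$ is isomorphic over
$K_a$ to a curve defined over $k$.
\end{thm}

Together with Grothendieck's theorem this gives the following
statement.

\begin{cor}\label{CM}
If $J(C_f)$ has complex multiplication then either $J(C_f)$ is
supersingular or $C_f$ is isomorphic over $K_a$ to a curve defined
over $\overline{\F}_p$.
\end{cor}

The next criterion does not require even transitivity.

\begin{thm}\label{eight}
Suppose that the commutator subgroup of $\Gal(f)$ contains a
subgroup $E\cong(\Z/2\Z)^3$ whose seven involutions have one and
the same non-empty set of fixed roots. Then $J(C_f)$ has no complex
multiplication.
\end{thm}

\begin{rem}\label{geom}
Put $G=\Gal(f)$ and let $G_0$ be the Galois group of $f$ over
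$K\overline{\F}_p$. Then $G_0$ is normal in $G$ and $G/G_0$ is
cyclic. So $G_0$ contains the commutator subgroup of $G$. If $G$ is
doubly transitive then, by Burnside's theorem, it has a unique
minimal normal subgroup $S$, its {\sl socle}. The group $S$ is
transitive and is either elementary abelian and regular, or simple
and non-abelian. Since $G$ is not abelian, $S\subset G_0$.
\end{rem}

We prove Theorem \ref{eight} and the implication
(i)$\Rightarrow$(iii) of Theorem \ref{main} in Sections
\ref{pmain} and \ref{pblocks}. Theorem \ref{descent} is proven in
Section \ref{pdescent}, which is independent of the preceding
sections. The implication (iii)$\Rightarrow$(ii) is proven in
Section \ref{compl}, and (ii)$\Rightarrow$(i) is clear. Only
Theorem \ref{main} and Corollary \ref{prime} depend on the
classification of finite simple groups.

\section{Permutation groups and points of order 2}\label{permute}

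Let $B$ be the set of the $2g+2$ branch points of $C_f$. Thus
$B=\RR$ if $n$ is even and $B=\RR\cup\{\infty\}$ if $n$ is odd. The
subsets of $B$ of even cardinality form an $\F_2$-vector space
under symmetric difference. Let $Q$ be its quotient by
$\{\emptyset,B\}$. This is a faithful $\Gal(f)$-module of dimension
$2g$ with the invariant alternating form
$$\langle U,U'\rangle=\#(U\cap U') \bmod 2 .$$
It is classical that $Q$ is the Galois module of points of order
dividing $2$ on $J(C_f)$, and that this form is the Weil pairing
\cite[Ch.~IIIa]{Tata}.

\begin{rem}\label{lambda}
Let $s\in\Gal(f)$ be an involution and $\Fix(s)\subset B$ its set
of fixed points. Since $s$ preserves $U\cap sU$, we have
$$\lambda_s(U):=\langle U,sU\rangle=\#(U\cap\Fix(s))\bmod2 .$$
So $\lambda_s$ is a {\sl linear} form on $Q$ that depends only on
$\Fix(s)$. If $s$ fixes $a$ and moves $b$ then
$\lambda_s(\{a,b\})=1$. Hence $\lambda_s\ne0$ whenever
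$\Fix(s)\ne\emptyset$.
\end{rem}

\begin{rem}\label{invariants}
Let $S\subset\Gal(f)$ be perfect and transitive on $\RR$. Then
$Q^S=0$. Indeed, if $S$ fixes the class of $U$ then it permutes $U$
and $B\setminus U$, and so preserves $U$. But $\emptyset$ and $B$
are the only $S$-stable subsets of even cardinality.

If $n$ is odd and $S$ is doubly transitive then the $S$-module $Q$
is indecomposable. Indeed, $\F_2^{\RR}\cong\F_2\oplus Q$ and
$\End_S(\F_2^{\RR})$ has dimension $2$.
\end{rem}

We will use the classification of doubly transitive groups
\cite[Th.~5.3]{Cameron}. Suppose that $n\ge9$ and the socle $S$ is
non-abelian. Then either $S=\LL_2(q)$ with $q$ odd, acting on
$\PP^1(\F_q)$, or $(S,n)$ appears in the table below. In the former
case the group lies in $\PGaL_2(\F_q)$. We write $m(S)$ for the
smallest index of a proper subgroup of $S$. Its values are taken
from \cite[Table 5.2.A]{KL} and \cite{Suzuki,Kleidman,Atlas}. For
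Schur multipliers we refer to \cite[\S6.1]{GLS} and \cite{Atlas}.

$$
\begin{array}{l|l|l}
S&n&m(S)\\ \hline
\A_n&n&n\\
\LL_2(q),\ q\ge8\text{ even}&q+1&n\\
\LL_d(q),\ d\ge3&(q^d-1)/(q-1)&n\ \ (8\text{ for }\LL_4(2))\\
\U_3(q),\ q\ge3&q^3+1&n\ \ (50\text{ for }q=5)\\
\Sz(q),\ q\ge8&q^2+1&n\\
{}^2\mathrm G_2(q),\ q\ge27&q^3+1&n\\
\Sp_{2d}(\F_2),\ d\ge3&2^{d-1}(2^d\pm1)&2^{d-1}(2^d-1)\\
\M_n&11,12,22,23,24&n\\
\M_{11}&12&11\\
\LL_2(11)&11&11\\
\A_7&15&7\\
\LL_2(8)&28&9\\
\mathrm{HS}&176&100\\
\mathrm{Co}_3&276&276
\end{array}
$$

In every line the point stabilizer has even order. So $S$ contains
an involution that fixes a root.

\begin{lem}\label{stable}
Suppose that $S\subset\Gal(f)$ acts on $\RR$ as in the table. Let
$Q=\bigoplus_iQ_i$ be a decomposition into non-zero subspaces of
even dimension that are permuted by $S$. Then $S$ preserves each
$Q_i$.
\end{lem}

\begin{proof}
There are at most $g$ summands. If the stabilizer $M$ of some $Q_i$
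is a proper subgroup of $S$ then $m(S)\le[S:M]\le g$. By the table
and the lists of maximal subgroups in \cite{Atlas}, the quadruple
$(S,g,[S:M],M)$ is one of
$$(\U_3(5),62,50,\A_7),\qquad(\A_7,7,7,\A_6),\qquad
(\LL_2(8),13,9,2^3{:}7).$$
In each case $[S:M]>g/2$, and therefore $\dim Q_i=2$. In each case
every homomorphism $M\to\GL_2(\F_2)\cong\Sym_3$ is trivial. Hence,
for a non-zero $x\in Q_i$, the vector $\sum_{t\in S/M}tx$ is well
defined, non-zero and $S$-invariant. This contradicts Remark
\ref{invariants}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{eight}}\label{pmain}

We keep the notation of Remark \ref{geom}. Let $T$ be the $2$-adic
Tate module of $J(C_f)$, so that $T/2T=Q$. The principal
polarization and a choice of isomorphism $\Z_2(1)\cong\Z_2$ give a
unimodular alternating form $e:T\times T\to\Z_2$ that lifts
$\langle\ ,\ \rangle$. Let $\Gamma$ be the image in $\Aut(T)$ of
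the absolute Galois group of $K\overline{\F}_p$. This field
contains all roots of unity, so $\Gamma\subset\Sp(T,e)$. Reduction
modulo $2$ gives an exact sequence
$$1\to Z\to\Gamma\to G_0\to1 .$$
A {\sl lift} of an element of $G_0$ means a preimage in $\Gamma$.

\begin{lem}\label{blocks}
Suppose that $J(C_f)$ is supersingular. Then there is an orthogonal
decomposition $T=\bigoplus_iT_i$ into non-zero sublattices such
that the subspaces $Q_i=T_i/2T_i$ of $Q$ have the following
properties.
\begin{enumerate}
\item[(a)] $Z$ acts on $T_i$ by a character $\chi_i:Z\to\{\pm1\}$,
and these characters are distinct.
\item[(b)] Each $Q_i$ has even dimension, and $G$ permutes the
$Q_i$. An element of $G_0$ preserves $Q_i$ if and only if it fixes
$\chi_i$.
\item[(c)] Let $s\in G_0$ be an involution such that $\lambda_s$
does not vanish on $Q_i$. Then $sQ_i=Q_i$, and
$\chi_i(\tilde s^2)=-1$ for every lift $\tilde s$ of $s$.
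\end{enumerate}
\end{lem}

We postpone the proof to Section \ref{pblocks} and call the $Q_i$
{\sl blocks}.

\begin{rem}\label{cover}
In the situation of (c), let $H\subset G_0$ be a subgroup that
contains $s$ and preserves $Q_i$. The quotient of the preimage of
$H$ in $\Gamma$ by $\ker\chi_i$ is a central extension of $H$ by
$\{\pm1\}$. In this extension $s$ and all its $H$-conjugates lift
to elements of order $4$.

On the other hand, in a central extension of $(\Z/2\Z)^3$ by
$\{\pm1\}$ some involution always lifts to an involution. Indeed,
squaring defines a quadratic form on $\F_2^3$, and such a form has
a non-trivial zero.
\end{rem}

\begin{lem}\label{criteria}
Suppose that $J(C_f)$ is supersingular and that $S\subset G_0$
preserves every block. Let $s\in S$ be an involution that fixes a
root. Then neither of the following holds.
\begin{enumerate}
\item[(A)] $s$ lies in a perfect subgroup of $S$ whose Schur
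multiplier has odd order.
\item[(B)] $S$ contains a subgroup $(\Z/2\Z)^3$ all of whose
involutions are conjugate to $s$ in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
By Remark \ref{lambda}, the linear form $\lambda_s$ is non-zero on
some block. Apply Remark \ref{cover} with $H=S$. This excludes (B).
It also excludes (A), because a central extension by $\{\pm1\}$ of
a perfect group with odd Schur multiplier splits.
\end{proof}

The other alternative of Corollary \ref{CM} is easy to handle.

\begin{lem}\label{constant}
Suppose that $C_f$ is isomorphic over $K_a$ to a curve defined over
$\overline{\F}_p$. Then $G_0$ embeds in $\PGL_2(\overline{\F}_p)$
in such a way that $B$ embeds equivariantly in
$\PP^1(\overline{\F}_p)$. In particular, $G_0$ does not contain
$(\Z/2\Z)^3$, and the stabilizers of roots in $G_0$ are solvable.
\end{lem}

\begin{proof}
All cross-ratios of points of $B$ lie in $\overline{\F}_p$. So a
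fractional linear transformation that sends three points of $B$ to
$0,1,\infty$ identifies $B$ with a subset of
$\PP^1(\overline{\F}_p)$. Since $G_0$ fixes $\overline{\F}_p$, its
elements preserve cross-ratios. Hence each of them acts on this
subset as a unique element of $\PGL_2(\overline{\F}_p)$. As $p$ is
odd, the finite $2$-subgroups of $\PGL_2(\overline{\F}_p)$ are
cyclic or dihedral \cite{Dickson}. Point stabilizers in $\PGL_2$
are solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
Suppose that $J(C_f)$ has complex multiplication. We have
$E\subset G_0$. By Corollary \ref{CM} and Lemma \ref{constant},
$J(C_f)$ is supersingular. The seven involutions $s\in E$ give the
same non-zero linear form $\lambda_s$. Choose a block on which it
does not vanish. By Lemma \ref{blocks}(c), $E$ preserves this
block, and all seven involutions lift to elements of order $4$ in
the corresponding central extension of $E$. This contradicts Remark
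\ref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)$\Rightarrow$(iii)}]
Suppose that $J(C_f)$ has complex multiplication and that
$G=\Gal(f)$ does not satisfy (iii). Then the socle $S\subset G_0$
either appears in the table or is a regular elementary abelian
group of order $n=2^d\ge16$.

First suppose that $C_f$ comes from $\overline{\F}_p$. By Lemma
\ref{constant}, $S$ is a non-abelian simple subgroup of
$\PGL_2(\overline{\F}_p)$. By Dickson's theorem \cite{Dickson}, it
is isomorphic to $\LL_2(q)$ for some odd $q$. The only such entry
of the table is $\LL_2(11)$ of degree $11$. Its point stabilizer
$\A_5$ is not solvable, which contradicts Lemma \ref{constant}.

So, by Corollary \ref{CM}, $J(C_f)$ is supersingular.

\smallskip
{\bf Case 1.} {\sl $S$ appears in the table.} By Lemma
\ref{stable}, $S$ preserves every block. For all but two entries we
exhibit an involution that fixes a root and satisfies (A) or (B),
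in contradiction with Lemma \ref{criteria}.

\begin{itemize}
\item The groups $\LL_2(q)$ with even $q\ge8$ (including
$\LL_2(8)$ of degree $28$), $\U_3(q)$, $\Sz(q)$ with $q>8$,
${}^2\mathrm G_2(q)$, $\Sp_{2d}(\F_2)$ with $d\ge4$, $\M_{11}$,
$\M_{23}$, $\M_{24}$ and $\mathrm{Co}_3$ have Schur multipliers of
odd order. So (A) holds.

\item The point stabilizers in $\M_{12}$ and $\mathrm{HS}$ contain
$\M_{11}$ and $\U_3(5)$ respectively. So (A) holds.

\item The group $\Sp_6(\F_2)$ contains $\Sp_2(\F_8)=\LL_2(8)$. A
subgroup of order $8$ of the latter cannot act freely on $28$ or
$36$ points. So some involution of $\LL_2(8)$ fixes a root, and (A)
holds.

\item Let $S=\LL_d(q)$ with $d\ge3$ and $q$ odd. The involution
$\mathrm{diag}(-1,-1,1,\dots,1)$ fixes a point and a hyperplane. It
lies in the image of $\SL_3(\F_q)$, which is perfect with odd Schur
multiplier. So (A) holds.

\item Let $S=\LL_d(q)$ with $d\ge3$ and $q$ even. All transvections
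are conjugate in $S$, and each fixes a point and a hyperplane.
Those with a given axis form, with the identity, an elementary
abelian group of order $q^{d-1}$. This order is at least $8$,
because $n\ge9$. So (B) holds.

\item Let $S=\A_n$. Let $(\Z/2\Z)^3$ act regularly on eight roots
and trivially on the remaining $n-8\ge1$ roots. Its involutions are
conjugate in $\A_n$. So (B) holds.

\item Each of $\Sz(8)$ and $\M_{22}$ has one class of involutions
and contains $(\Z/2\Z)^3$. So (B) holds.
\end{itemize}

There remain $(S,n)=(\A_7,15)$ and $(\LL_2(11),11)$. Here $n$ is
odd and $S$ is doubly transitive. By Remark \ref{invariants}, there
is only one block. Every involution $s\in S$ fixes a root, so its
lifts satisfy $\tilde s^2=-1$.

In $\A_7$ choose $t$ of order $4$. Its lifts satisfy
$\tilde t^4=-1$. Since $x^4+1$ is irreducible over $\Q_2$, the rank
of $T$ is divisible by $4$. But this rank is $14$.

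In $\LL_2(11)$ choose $t$ of order $6$. Then $\tilde t^6=-1$. Both
factors of $x^6+1=(x^2+1)(x^4-x^2+1)$ are irreducible over $\Q_2$.
So the characteristic polynomial of $t$ on $Q$ has the form
$(x+1)^{2a}(x^2+x+1)^{2b}$, and the fixed space of $t^2$ in $Q$ has
codimension $4b$. But an element of order $3$ acts on the eleven
roots with two fixed points and three $3$-cycles, so this
codimension is $6$.

\smallskip
{\bf Case 2.} {\sl $S$ is elementary abelian of order
$n=2^d\ge16$.} Let $I$ be the augmentation ideal of $\F_2[S]$; it
is nilpotent. Identify $B=\RR$ with $S$. Then $Q$ is the quotient
of $I$ by the line spanned by $\sum_{t\in S}t\in I^2$. Hence
$$Q/IQ\cong I/I^2\cong S .$$
This isomorphism sends a subset to the product of its elements and
is $G$-equivariant. By double transitivity, $G$ is transitive on
the non-zero elements of $Q/IQ$.

Fix $s\in S$, $s\ne1$. For an $s$-stable subspace $M\subset Q$ put
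$$h(M)=\dim M-2\dim\,(1+s)M .$$
The space $(1+s)Q$ consists of the classes of unions of an even
number of $s$-orbits. Its dimension is $n/2-2$, so $h(Q)=2$. The
function $h$ is additive. It vanishes on the sum of two blocks
interchanged by $s$, and it is even and non-negative on an
$s$-stable block. Hence exactly one $s$-stable block has $h\ne0$.
Since $S$ is abelian, this block is $S$-stable.

Write $Q=Q'\oplus Q''$, where $Q'\ne0$ is the sum of the $S$-stable
blocks and $Q''$ is the sum of the other blocks. Both are
$G$-stable. The $G$-module $Q/IQ$ is simple, so $Q''=0$ by
Nakayama's lemma. Thus $Q/IQ$ is the direct sum of the non-zero
spaces $Q_i/IQ_i$. Their union is $G$-stable and therefore is the
whole of $Q/IQ$. This is possible only if there is one block.
Consequently $Z\subset\{\pm1\}$.

If a lift of $s$ satisfied $\tilde s^2=-1$ then $T$ would be a free
$\Z_2[\sqrt{-1}]$-module, and we would have $h(Q)=0$. Therefore
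$\tilde s^2=1$. Since $s$ was arbitrary, the preimage $\tilde S$ of
$S$ in $\Gamma$ is an elementary abelian $2$-group. Its eigenspaces
in $T\otimes\Q_2$ are mutually orthogonal and hence have even
dimension. So there are at most $g$ of them, and the $\Z_2$-span of
$\tilde S$ in $\End(T)$ has rank at most $g$. It follows that the
image $\Lambda$ of $\F_2[S]$ in $\End(Q)$ has dimension at most
$g$.

Now let $x\in Q$ be the class of an $s$-orbit. Then $\Lambda x$
consists of the classes of all unions of $s$-orbits and has
dimension $n/2-1=g$. The element $1+s$ of $\Lambda$ is non-zero and
kills $x$. Hence $\dim\Lambda\ge g+1$, a contradiction.
\end{proof}

\section{Tate modules of supersingular jacobians}\label{pblocks}

\begin{proof}[Proof of Lemma \ref{blocks}]
Since $J(C_f)$ is supersingular,
$$\End(J(C_f))\otimes\Q_2=\End_{\Q_2}(T\otimes\Q_2).$$
All endomorphisms are defined over a finite extension of $K$. So a
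subgroup of finite index in $\Gamma$ consists of scalars. The only
symplectic scalars are $\pm1$. Hence $\Gamma$ is finite.

If $z\in Z$ then $z^2\equiv1\bmod4$. The group $1+4\End(T)$ is
torsion-free, so $z^2=1$. Thus $Z$ is abelian, and the operators
$(1-z)/2$ are commuting idempotents in $\End(T)$. Therefore $T$ is
the direct sum of the non-zero eigenlattices $T_i$ of $Z$. They are
mutually orthogonal, because $Z$ preserves $e$ and acts on them by
distinct characters $\chi_i$ with values $\pm1$. This proves (a).

The form $e$ is unimodular and alternating on each $T_i$, so $T_i$
has even rank. The image in $\Aut(T)$ of the absolute Galois group
of $K$ normalizes $\Gamma$ and $Z$. Hence it permutes the $T_i$ in
the same way as it permutes the $\chi_i$. This proves (b).

Let $x\in Q_i$ satisfy $\lambda_s(x)=\langle x,sx\rangle=1$.
Distinct blocks are orthogonal, so $sQ_i=Q_i$. Choose $y\in T_i$
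that reduces to $x$. Then $e(y,\tilde sy)$ is a unit, and
$$e(y,\tilde sy)=e(\tilde sy,\tilde s^2y)
=\chi_i(\tilde s^2)\,e(\tilde sy,y)
=-\chi_i(\tilde s^2)\,e(y,\tilde sy).$$
Hence $\chi_i(\tilde s^2)=-1$. This proves (c).
\end{proof}

\section{Rigidity of hyperelliptic curves}\label{pdescent}

Theorem \ref{descent} will be deduced from the following rigidity
theorem.

\begin{thm}\label{rigid}
Let $k$ be an algebraically closed field of characteristic $p>2$
and $A$ an abelian variety over $k$ that is not supersingular. Let
$Y$ be a smooth projective curve over $k$ with function field $L$.
Let $C:y^2=f(x)$ be a hyperelliptic curve over $L$ with
hyperelliptic involution $\iota$. Suppose that $\psi:C\to A_L$ is a
morphism such that $\psi\iota=-\psi$ and the induced homomorphism
$J(C)\to A_L$ is surjective. Then $\psi(C)=D_L$ for a curve
$D\subset A$ defined over $k$.
\end{thm}

\begin{proof}
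Let $X$ be the minimal resolution of the normalization of
$Y\times\PP^1$ in the function field of $C$. It is a smooth
projective surface on which $\iota$ acts, and it comes with a
morphism $\pi:X\to Y\times\PP^1$ of degree $2$. The rational map
from $X$ to $A$ defined by $\psi$ extends to a morphism
$\phi:X\to A$. We have to prove that $\phi(X)$ is not a surface.

Fix a prime $\ell\ne p$ and write $H^*$ for geometric \'etale
cohomology with coefficients in $\overline{\Q}_\ell$.

\smallskip
{\bf Step 1.} {\sl The map $\phi^*$ is injective on $H^1(A)$, and
$\phi^*H^2(A)$ lies in the span of the divisor classes of $X$.}

The first assertion holds because the Albanese variety of $X$ maps
onto $A$. Let $u\in\phi^*H^2(A)$. Multiplication by $-1$ acts
trivially on $H^2(A)$, so $\iota^*u=u$. Let $W\subset Y\times\PP^1$
be a dense open set over which $\pi$ is finite \'etale. The class
$$\pi^*\pi_*u-u-\iota^*u=\pi^*\pi_*u-2u$$
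vanishes on $\pi^{-1}(W)$. Hence it is a linear combination of
classes of curves in the complement. Moreover,
$H^2(Y\times\PP^1)$ is spanned by divisor classes, because
$H^1(\PP^1)=0$. The assertion follows.

\smallskip
{\bf Step 2.} {\sl Reduction to a finite field.}

From now on we use only the conclusion of Step 1. Spread out $X$,
$A$, $\phi$, an ample divisor $\Theta$ on $A$, and divisors
generating the N\'eron--Severi group of $X$, over a finitely
generated subring of $k$. After shrinking its spectrum we may
assume that $X$ is smooth and projective and that $A$ is an abelian
scheme with constant Newton polygon \cite[Th.~2.3.1]{Katz}. By
smooth proper base change, the conclusion of Step 1 holds in every
closed fiber. The image of $\phi$ is a surface if and only if
$(\phi^*\Theta)^2>0$, and this number is the same in all fibers.

So we may assume that everything is defined over a finite field
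$\F_q$. Then the geometric Frobenius acts on $\phi^*H^2(A)$ as
multiplication by $q$. After enlarging $q$ and composing $\phi$
with an isogeny, we may also assume that $A=A_1\times A_2$, where
$A_1\ne0$ has no supersingular isogeny factor over
$\overline{\F}_q$, and $A_2$ is supersingular or zero.

\smallskip
{\bf Step 3.} {\sl The computation.}

Identify $\overline{\Q}_\ell$ with the field of complex numbers.
The Frobenius eigenvalues $\alpha$ on $H^1(A)$ satisfy
$\alpha\bar\alpha=q$. By Tate's theorem \cite{Tate}, $\alpha^2/q$
is a root of unity for all eigenvalues on $H^1(A_2)$ and for none
on $H^1(A_1)$. In particular, the eigenvalues on $H^1(A_1)$ are not
real. Write
$$H^1(A_1)=H_+\oplus H_-$$
according to the sign of their imaginary parts.

Let $\alpha$ be an eigenvalue on $H_+$ and $\beta$ an eigenvalue on
$H_+\oplus H^1(A_2)$. Then $\beta\ne\bar\alpha$, that is,
$\alpha\beta\ne q$. Hence $\phi^*$ kills the subspace
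$$H_+\wedge\bigl(H_+\oplus H^1(A_2)\bigr)\subset H^2(A).$$
Being a ring homomorphism, it kills the ideal $\mathfrak a$ that
this subspace generates in the exterior algebra $H^*(A)$.

Let $\theta_j\in H^2(A_j)$ be the class of an ample divisor on
$A_j$ defined over $\F_q$. Frobenius multiplies $\theta_1$ by $q$,
so $\theta_1\in H_+\wedge H_-$. By anticommutativity,
$$\theta_1^2\in\mathfrak a,\qquad\theta_1\theta_2\in\mathfrak a .$$
Therefore the divisor classes $N_j=\phi^*\theta_j$ satisfy
$$N_1^2=N_1\cdot N_2=0 .$$
The morphism $X\to A_1$ is not constant, because it is injective on
$H^1(A_1)$. So $N_1$ is not numerically trivial. By the Hodge index
theorem, $N_2^2\le0$. Thus $(N_1+N_2)^2\le0$. Since
$\theta_1+\theta_2$ is ample, $\phi(X)$ is not a surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Let $A$ be an abelian variety over $k$ and $J(C_f)\to A_{K_a}$ an
isogeny. The curve, its branch points and the isogeny spread out
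over an integral $k$-variety. Suppose that $C_f$ does not descend
to $k$. Then the map from this variety to the coarse moduli space
of curves is not constant. Restricting to a curve on which it is
not constant, we obtain a field $L=k(Y)$ and a hyperelliptic curve
$C$ over $L$ that does not descend to $k$ over an algebraic closure
of $L$. It comes with an $L$-rational Weierstrass point $w$ and an
isogeny $J(C)\to A_L$.

Let $\psi$ be the composition of $P\mapsto[P-w]$ with this isogeny.
Then $\psi\iota=-\psi$. By Theorem \ref{rigid}, $\psi$ factors
through a non-constant morphism $C\to\tilde D_L$, where $\tilde D$
is the normalization of a curve $D\subset A$. The jacobian of
$\tilde D$ maps onto $A$, so the genus of $\tilde D$ is at least
$g\ge2$. By the Riemann--Hurwitz formula, $C\to\tilde D_L$ is
purely inseparable. Hence $\tilde D_L$ becomes isomorphic to a
Frobenius twist of $C$ over an algebraic closure of $L$. Since $k$
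is perfect, $C$ descends to $k$ over this closure, a contradiction.
\end{proof}

\section{Examples and complements}\label{compl}

The next two examples prove the implication
(iii)$\Rightarrow$(ii) of Theorem \ref{main}.

\begin{ex}\label{affine}
Let $p$ be an odd prime and $G\subset\AGL_d(\F_p)$. Put
$L=\F_p(t_0,\dots,t_d)$ and $W=\F_pt_1+\dots+\F_pt_d$. The linear
substitutions of the variables that preserve the set $t_0+W$ form a
group $\AGL_d(\F_p)$ of automorphisms of $L$. Put $K=L^G$ and
$$f(x)=\prod_{w\in W}(x-t_0-w)\in K[x].$$
Then $\Gal(f)=G$. Over $L$ the curve $C_f$ is isomorphic to
$C:y^2=P(x)$, where $P(x)=\prod_{w\in W}(x-w)$ is an additive
polynomial.

The group $W$ acts on $C$ by translations of $x$, and the quotient
is the $y$-line. So only non-trivial characters of $W$ occur in
$H^1(C)$. Hence $H^1(C)$ is the direct sum of the spaces
$H^1(C/W')$, where $W'$ runs through the subgroups of index $p$.
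Therefore $J(C)$ is isogenous to the product of the jacobians
$J(C/W')$. Each $C/W'$ has an equation $y^2=z^p-bz$ with
$z=\prod_{w\in W'}(x-w)$ and $b\ne0$. Over $K_a$ it is a quotient
of the Hermitian curve $v^{p+1}=z^p+z$, which is supersingular.
Thus $J(C_f)$ is supersingular.

The same argument works for any finite additive subgroup $W$ of a
field of characteristic $p$. In particular, $y^2=x^q-x$ is
supersingular for every power $q$ of $p$.
\end{ex}

\begin{ex}\label{projective}
Let $q$ be a power of an odd prime $p$ and
$G\subset\PGaL_2(\F_q)$. Let $L$ be the function field of the
algebraic group $\PGL_2$ over $\F_q$ and $\gamma\in\PGL_2(L)$ its
generic point. Right translations by $\PGL_2(\F_q)$, together with
$\Gal(\F_q/\F_p)$ acting on the constants, give an action of
$\PGaL_2(\F_q)$ on $L$. It permutes the $q+1$ distinct elements
$\gamma(a)\in L$, $a\in\PP^1(\F_q)$, in the natural way. Put
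$K=L^G$ and
$$f(x)=\prod_{a\in\PP^1(\F_q)}(x-\gamma(a))\in K[x].$$
Then $\Gal(f)=G$. Over $K_a$ the curve $C_f$ is isomorphic to
$y^2=x^q-x$, so $J(C_f)$ is supersingular.
\end{ex}

\begin{rem}
Neither the non-supersingularity nor the hyperellipticity can be
dropped from Theorem \ref{descent}. For $d\ge2$ the curve of
Example \ref{affine} does not descend to $\overline{\F}_p$, since
$t_1/t_2$ is a cross-ratio of its branch points. For the same
reason the curve $y^3=P(x)$, with $d\ge2$ and $p\equiv1\bmod3$,
does not descend. By the argument of Example \ref{affine}, its
jacobian is isogenous to a power of the jacobian of $y^3=z^p-z$.
The Frobenius eigenvalues of the latter are cubic Gauss sums, with
slopes $1/3$ and $2/3$. So it is not supersingular.

Some lower bound on $n$ is needed in Theorem \ref{main}: there are
supersingular jacobians with $n=5$, $p=3$ and $\Gal(f)=\A_5$
\cite{Z3}.
\end{rem}

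\begin{cor}\label{prime}
Let $f\in K[x]$ be irreducible and separable of prime degree
$n\ge11$. If $J(C_f)$ has complex multiplication then
$\Gal(f)\subset\AGL_1(\F_n)$. In particular, $\Gal(f)$ is solvable.
\end{cor}

\begin{proof}
By Burnside's theorem, a transitive group of prime degree $n$
either lies in $\AGL_1(\F_n)$ or is doubly transitive. In the
latter case apply Theorem \ref{main}, noting that $q+1$ is even.
\end{proof}

Theorem \ref{descent} also bounds the dimensions of deep Newton
strata of the hyperelliptic locus, uniformly in $g$ and $p$.

\begin{cor}
Suppose that $J(C_f)$ is isogenous over $K_a$ to $A\times A'$,
where $A'$ is supersingular and $A$ is a non-supersingular abelian
variety of dimension $a$. Then $C_f$ descends to a subfield of
$K_a$ of transcendence degree at most $a(a+1)/2$ over $\F_p$.
\end{cor}

\begin{proof}
The variety $A$ is isogenous to a principally polarized one. The
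latter descends to an algebraically closed subfield $k$ of
transcendence degree at most $a(a+1)/2$. The variety $A'$ is
isogenous to a power of an elliptic curve over $\overline{\F}_p$.
Now apply Theorem \ref{descent}.
\end{proof}

\begin{rem}
In Theorem \ref{main} the characteristic may depend on $G$. We do
not decide which of the groups in (iii) occur in a prescribed
characteristic. We also do not compute $\End(J(C_f))$ when there is
no complex multiplication, and the analogous classification for
arbitrary primitive groups is not obtained here.
\end{rem}

\end{document}
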